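\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\NS}{NS_{\kappa\lambda}}
\newcommand{\Pkl}{\mathcal P_\kappa\lambda}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\res}{\mathord{\upharpoonright}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{MS}{The Matsubara--Shelah Theorem}
\newtheorem*{BM}{The Burke--Matsubara Conjecture}
\newtheorem*{WT}{Woodin's Theorem}
\newtheorem*{question}{Question}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\title[Precipitousness of $\NS$ for singular $\lambda$]
{Precipitousness of the non-stationary ideal over $\Pkl$ for singular $\lambda$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove, from one Woodin cardinal, that the non-stationary ideal $\NS$ over $\Pkl$ can be precipitous for a singular cardinal $\lambda$. This refutes a conjecture of Burke and Matsubara. Starting from GCH, we obtain this for every singular $\lambda$ below the Woodin cardinal, provided that $\kappa=\aleph_1$ or $\cf\lambda\ge\kappa$. For the other pairs $\kappa<\lambda$ we make a restriction of $\NS$ precipitous. In all cases $2^{<\kappa}=\kappa$, and $2^{<\lambda}$ takes the least value permitted by the known theorems on nowhere precipitousness.
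\end{abstract}

\maketitle

\section{Introduction}

In what follows $\kappa$ is a regular uncountable cardinal and $\lambda\ge\kappa$ is a cardinal. We write $\NS$ for the ideal of non-stationary subsets of $\Pkl$. For stationary $X$ we put $\NS|X=\{Y\subseteq\Pkl\mid Y\cap X\in\NS\}$. An ideal is \emph{precipitous} if forcing with its positive sets always gives a well-founded generic ultrapower. The ideal $\NS$ is \emph{nowhere precipitous} if none of the ideals $\NS|X$ is precipitous. The standard facts about $\Pkl$ that we use are in Kanamori \cite[Section 25]{Ka}.

For regular $\lambda$ the ideal $\NS$ can be precipitous. This is due to Jech, Magidor, Mitchell and Prikry \cite{JMMP} for $\kappa=\lambda=\aleph_1$, to Foreman, Magidor and Shelah \cite{FMS} for $\kappa=\lambda$, and to Goldring \cite{Go} in general. The last two proofs L\'evy collapse a large cardinal to $\lambda^+$, and so depend on the regularity of $\lambda$.

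For singular $\lambda$ the results about the whole ideal have been negative. Matsubara and Shioya \cite{MShi} showed that $\NS$ is nowhere precipitous if $2^{<\kappa}<\lambda^{<\kappa}=2^\lambda$. The main theorem of \cite{MSh} is the following.

\begin{MS}
$\NS$ is nowhere precipitous whenever $\lambda$ is singular and a strong limit.
\end{MS}

Matet and Shelah \cite{MatSh} repaired a gap in the proof for $\cf\lambda\ge\kappa$. They also weakened the hypothesis to bounds on $\tau^{\cf\lambda}$ and on the reduced cofinality of $NS_{\kappa\tau}$ for $\tau<\lambda$. Matsubara and Usuba \cite{MU} gave another proof. The statement behind this line of work is Conjecture 1 of \cite{BM}, which has no arithmetical hypothesis.

\begin{BM}
If $\lambda$ is singular, then $\NS$ is not precipitous.
\end{BM}

The closest result in the opposite direction is due to Gitik \cite{Gi}. Starting with a supercompact $\kappa$, he obtained a stationary $X$ such that $\NS|X$ is $\kappa^+$-saturated, and hence precipitous. This concerns one restriction of the ideal, and it does not apply to successor $\kappa$.

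We show that the conjecture is false, relative to a Woodin cardinal. For example, $NS_{\aleph_1\aleph_\omega}$ can be precipitous while CH holds and $2^{\aleph_1}=2^{\aleph_\omega}=\aleph_{\omega+2}$. We also show, for every $\kappa$ and every singular $\lambda>\kappa$ below the Woodin cardinal, that the conclusion of the Matsubara--Shelah Theorem can fail with $2^{<\lambda}=(\lambda^{<\kappa})^+$. The results are stated in \S2 and proved in \S\S2--5.

Our forcing adds subsets of $\Pkl$ which record conditions of Woodin's stationary tower. It also adds clubs which destroy those subsets of the new sets that the tower embedding regards as null. The idea of turning the ideal of a generic embedding into the non-stationary ideal by destroying its null sets comes from \cite{JMMP}. Gitik \cite{Gi} did this over $\Pkl$ with conditions of size less than $\kappa$. Adding a set together with the clubs that destroy it, in order to keep the forcing closed, goes back to Kunen \cite{Ku}.

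In one case we make only a restriction of $\NS$ precipitous, and we leave the following open.

\begin{question}
Can $\NS$ itself be precipitous when $\kappa>\aleph_1$ and $\cf\lambda<\kappa$?
\end{question}

\section{On $\NS$ for singular $\lambda$}

Our main results are the next two theorems. A poset is \emph{$\kappa$-closed} if its descending sequences of length less than $\kappa$ have lower bounds.

\begin{theorem}\label{main}
Suppose that $\kappa^{<\kappa}=\kappa$ and that there is a Woodin cardinal above $\lambda$. Then there is a $\kappa$-closed $\kappa^+$-c.c.\ poset $\PP$ which forces $2^\kappa>\lambda^{<\kappa}$ and the following.
\begin{enumerate}
\item[(i)] $\NS|X$ is precipitous for some stationary $X\subseteq\Pkl$.
\item[(ii)] If $\kappa=\aleph_1$ or $\lambda^{<\kappa}=\lambda$, then $\NS$ is precipitous.
\end{enumerate}
\end{theorem}

Such a poset preserves all cardinals and cofinalities and does not change $\Pkl$.

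\begin{theorem}\label{arith}
Assume GCH. Suppose that $\lambda$ is singular and that there is a Woodin cardinal above $\lambda$. Let $\nu=\lambda^{<\kappa}$. Then the following hold in a forcing extension which has the same $\Pkl$ and preserves all cardinals and cofinalities $\le\nu^+$.
\begin{enumerate}
\item[(i)] $\NS|X$ is precipitous for some stationary $X\subseteq\Pkl$.
\item[(ii)] If $\kappa=\aleph_1$ or $\cf\lambda\ge\kappa$, then $\NS$ is precipitous.
\item[(iii)] $2^\tau=\nu^+$ for $\kappa\le\tau\le\nu$, and $2^\tau=\tau^+$ for all other infinite cardinals $\tau$.
\end{enumerate}
\end{theorem}

The value $2^{<\lambda}=\nu^+$ in Theorem \ref{arith} cannot be lowered. Indeed, suppose that $2^{<\kappa}=\kappa$ and $2^{<\lambda}\le\nu$. If $\nu=\lambda$, then $\lambda$ is a strong limit by K\"onig's theorem, and the Matsubara--Shelah Theorem applies. If $\cf\lambda<\kappa$, then $2^\lambda=(2^{<\lambda})^{\cf\lambda}=\nu$, and the theorem of Matsubara and Shioya applies.

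Theorem \ref{arith} follows from Theorem \ref{main} and a standard observation.

\begin{lemma}\label{distr}
A forcing that adds no sequences of ordinals of length $\lambda^{<\kappa}$ preserves the precipitousness of $\NS|X$.
\end{lemma}

\begin{proof}
The extension has the same subsets of $\Pkl$, the same clubs, and the same functions from $\Pkl$ to the ordinals. An ultrafilter that is generic over the extension is generic over the ground model, and the two ultrapowers have the same ordinals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{arith}]
By GCH, $\kappa^{<\kappa}=\kappa$, and $\nu=\lambda$ if $\cf\lambda\ge\kappa$. Force with the poset $\PP$ of Theorem \ref{main}, and let $\chi=(|\PP|+\nu)^{++}$. In the extension $2^\kappa\ge\nu^+$ and $\chi^\nu=\chi$, and GCH holds below $\kappa$ and from $\chi$ on. Now force with $\mathrm{Col}(\nu^+,\chi)$. This poset has size $\chi$ and adds no $\nu$-sequences, which gives (iii). Lemma \ref{distr} gives (i) and (ii).
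\end{proof}

The rest of the paper is the proof of Theorem \ref{main}. We assume its hypotheses and put
$$\nu=\lambda^{<\kappa},\qquad \gamma=2^\nu,\qquad Z=\{x\in\Pkl\mid 0\in x\text{ and }x\cap\kappa\in\kappa\}.$$
Thus $\nu^{<\kappa}=\nu$ and $\gamma^\nu=\gamma$. A set is \emph{small} if its size is at most $\nu$.

\section{On adding sets together with clubs}

We describe a class of posets, one of which will be chosen in \S4. Let $I$ be a set of \emph{coordinates}, divided into \emph{set coordinates} and \emph{club coordinates}. A set coordinate $\beta$ will add a set $S_\beta\subseteq Z$. A club coordinate $\alpha$ will add a function $f_\alpha:\lambda\to\kappa$, and with it the club of sets closed under $f_\alpha$.

A \emph{table} $p$ consists of sets $d^p\in[I]^{<\kappa}$ and $a^p\in\Pkl$, and of entries $p(i)$ for $i\in d^p$, where
\begin{itemize}
\item for a set coordinate $\beta$, $p(\beta)$ is a subset of $Z\cap\mathcal P(a^p)$ of size less than $\kappa$;
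\item for a club coordinate $\alpha$, $p(\alpha)$ is a function from $a^p$ to $\kappa$.
\end{itemize}
The restriction $p\res(d,a)$ is the table on $d^p\cap d$ and $a^p\cap a$ with entries $p(\beta)\cap\mathcal P(a)$ and $p(\alpha)\res a$. We abbreviate $p\res(W,\lambda)$ to $p|W$. We write $q\le p$ if $q\res(d^p,a^p)=p$. Two tables $p$ and $q$ \emph{agree} if $p\res(d^q,a^q)=q\res(d^p,a^p)$.

Since $\kappa^{<\kappa}=\kappa$, there are at most $\kappa$ tables with given $d^p$ and $a^p$. So for small $W$ there are at most $\nu$ tables with $d^p\subseteq W$.

A \emph{view} of a small set $W\subseteq I$ is a function $v$ on $\Pkl$ of the following form.
\begin{itemize}
\item If $\nu=\lambda$, then $v(x)=\pi''x$, where $\pi$ is a partial function from $\lambda$ onto $W$.
\item If $\nu>\lambda$, then $v(x)=W$ for all $x$.
\end{itemize}
A \emph{$v$-table} is a table $r$ with $d^r\subseteq v(a^r)$.

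\begin{definition}
A \emph{scheme} is a set $I$ of coordinates with the following data.
\begin{enumerate}
\item[(a)] Each $i\in I$ has a small set $D_i\subseteq I$. The relation $i'\in D_i$ is transitive and well-founded.
\item[(b)] Each club coordinate $\alpha$ has a set coordinate $\sigma(\alpha)\in D_\alpha$ and a set $R_\alpha$ of $v$-tables, for some view $v$ of $D_\alpha$.
\end{enumerate}
A table $p$ is a \emph{condition} if for every club coordinate $\alpha\in d^p$ we have $\sigma(\alpha)\in d^p$ and
\begin{equation}
\begin{gathered}
\text{for each $x\in p(\sigma(\alpha))$ that is closed under $p(\alpha)$,}\\
\text{there is $r\in R_\alpha$ with $a^r=x$ and $p\le r$.}
\end{gathered}\tag{$*$}
\end{equation}
We let $\PP$ be the set of conditions, ordered by $\le$.
\end{definition}

A set $W\subseteq I$ is \emph{closed} if $D_i\subseteq W$ for all $i\in W$. Each $D_i$ is closed, and every small set lies in a small closed set. For closed $W$ let $\PP_W=\{p\in\PP\mid d^p\subseteq W\}$. If $p\in\PP$ and $W$ is closed, then $p\res(W,a)\in\PP_W$ for every $a$, because the witnesses to $(*)$ survive the restriction.

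\begin{lemma}\label{amalg}
Suppose that $p,q\in\PP$ agree. Let $d\in[I]^{<\kappa}$ contain $d^p\cup d^q$ and be closed under $\sigma$, and let $a\in\Pkl$ contain $a^p\cup a^q$. Form a table $u$ on $d$ and $a$ as follows. Take $p(i)\cup q(i)$ at each $i\in d$, reading a missing entry as $\emptyset$, and give the functions arbitrary values in $\kappa- a$ wherever they are still undefined. Then $u\in\PP$ and $u\le p,q$.
\end{lemma}

\begin{proof}
Agreement gives $u\le p,q$. Let $\alpha\in d$, and let $x\in u(\sigma(\alpha))$ be closed under $u(\alpha)$. As $x\subseteq a$, none of the newly chosen values of $u(\alpha)$ is taken on $x$. Since $x\neq\emptyset$, it follows that $\alpha\in d^p\cup d^q$.

If $\alpha\in d^p-d^q$, then $x\subseteq a^p$, so $x\in p(\sigma(\alpha))$, and $(*)$ for $p$ supplies a witness. The case $\alpha\in d^q-d^p$ is symmetric. If $\alpha\in d^p\cap d^q$, then $x$ belongs to $p(\sigma(\alpha))$ or to $q(\sigma(\alpha))$, and we use $(*)$ for that condition.
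\end{proof}

Thus two conditions are compatible exactly when they agree. Also, $d^p$ and $a^p$ can always be enlarged.

\begin{lemma}\label{basic}
$\PP$ is $\kappa$-closed and $\kappa^+$-c.c. If $W$ is closed, $p\in\PP$, and $r\le p|W$ is in $\PP_W$, then there is a condition $u\le p$ with $u|W=r$. In particular $\PP_W$ is a complete suborder of $\PP$.
\end{lemma}

\begin{proof}
The coordinatewise union of a descending sequence of length less than $\kappa$ is a table below all of its terms. It is a condition, since each instance of $(*)$ already occurs in one of the terms.

Given $\kappa^+$ conditions, we may assume that the sets $d^p$ and the sets $a^p$ form $\Delta$-systems, with kernels $d$ and $a$. Two of the conditions have the same restriction to $(d,a)$, and these two agree.

For the second statement, apply Lemma \ref{amalg} to $p$ and $r$ with $d=d^p\cup d^r$ and $a=a^r$.
\end{proof}

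For a generic $G\subseteq\PP$, let $S_\beta$ and $f_\alpha$ be the unions of the entries $p(\beta)$ and $p(\alpha)$ for $p\in G$. If $p\in G$ and $\beta\in d^p$, then $S_\beta\cap\mathcal P(a^p)=p(\beta)$. Any fewer than $\kappa$ members of $G$ have a lower bound in $G$, namely any $u\in G$ with $d^u$ and $a^u$ large enough. By Lemma \ref{amalg} and genericity, the functions $f_\alpha\res\kappa$ are pairwise distinct.

By the chain condition, a name for a subset of $\Pkl$, or for a partial function from a small set of $V$ into $V$, is equivalent to a $\PP_W$-name for some small closed $W$. We use this without further comment. Stationarity always refers to the extension by the whole of $\PP$.

\section{On the choice of the scheme}

Fix a Woodin cardinal $\delta>\lambda$, so that $\gamma<\delta$. Let $\BB$ be the full stationary tower of height $\delta$. We need only the following facts about it; see Larson \cite[Chapter 2]{La}.

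\begin{WT}
If $H\subseteq\BB$ is generic over $V$, then in $V[H]$ there is a canonical elementary embedding $j:V\to M$, where $M$ is transitive and closed under sequences of length less than $\delta$ from $V[H]$. Each stationary $B\subseteq\mathcal P_\kappa\gamma$ is a condition of $\BB$, and it forces $j''\gamma\in j(B)$.
\end{WT}

The letters $H$, $j$ and $M$ keep this meaning, and we put
$$z=j''\lambda.$$
Call $H$ \emph{suitable} if $j$ has critical point $\kappa$ and $\gamma<j(\kappa)$. Every stationary $B\subseteq\{y\in\mathcal P_\kappa\gamma\mid y\cap\kappa\in\kappa\}$ forces this. If $H$ is suitable, then $z\in j(Z)$, and for $p\in\PP$ we have $d^{j(p)}=j''d^p$ and $a^{j(p)}=j''a^p\subsetneq z$.

Closed sets and maximal antichains are always taken from $V$. Tables in $M$ are understood in the sense of the image of the scheme under $j$. Those that we define in $V[H]$ belong to $M$ by the closure of $M$.

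Let $H$ be suitable and let $W$ be closed, with $|W|\le\gamma$. Put
$$W^*=\begin{cases} j''W&\text{if }\nu=\lambda,\\ j(W)&\text{if }\nu>\lambda,\end{cases}
\qquad\qquad u[W]=u\res(W^*,z).$$
If $W$ is small, then $W^*=j(v)(z)$ for every view $v$ of $W$.

\begin{lemma}\label{slice}
If $u\in j(\PP)$, then $u[W]\in j(\PP_W)$.
\end{lemma}

\begin{proof}
If $\nu>\lambda$, this is a restriction to a closed set. Suppose that $\nu=\lambda$. The set $j''W$ is closed under $j(\sigma)$. Let $\alpha\in W$ be a club coordinate, and let $\pi$ define the view for $R_\alpha$. If $r\in j(R_\alpha)$ and $a^r\subseteq z$, then $d^r\subseteq j(\pi)''z=j''D_\alpha\subseteq j''W$. So the witnesses to $(*)$ survive the restriction.
\end{proof}

Our coordinates will be tuples of three kinds. In each, $\iota$ is an ordinal below $\nu^+$.
\begin{itemize}
\item A \emph{free coordinate} is a set coordinate $\beta=\langle0,\iota\rangle$, with $D_\beta=\emptyset$.
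\item A \emph{label} is a set coordinate $\beta=\langle1,\rho,W,b,\dot m\rangle$, with $D_\beta=W$. Here $\rho$ is a root, as defined below, and $W\supseteq W_\rho$ is small and closed. Further, $b\le b_\rho$ in $\BB$, and $\dot m$ is a $\BB$-name for a member of $j(\PP_W)$. We write $b_\beta=b$ and $m_\beta=\dot m^H$.
\item A club coordinate is a tuple $\alpha=\langle2,D,\beta,R,\iota\rangle$, with $D_\alpha=D$, $\sigma(\alpha)=\beta$ and $R_\alpha=R$.
\end{itemize}
A label is meant to ensure that $z$ enters the image of $S_\beta$ only when $b_\beta\in H$, and only below $m_\beta$.

The definitions that follow apply to any scheme made of such tuples. Each depends only on the closed sets it mentions and on the data in their coordinates, so it keeps its meaning when the scheme is enlarged.

\begin{definition}
A \emph{root} is a tuple $\rho=\langle W_\rho,U_\rho,b_\rho,\dot q_\rho\rangle$. Here $W_\rho\subseteq U_\rho$ are closed, $W_\rho$ is small, and $|U_\rho|\le\gamma$. The condition $b_\rho\in\BB$ forces that $H$ is suitable and that $q_\rho=\dot q_\rho^H$ is a member of $j(\PP_{U_\rho})$ such that
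\begin{enumerate}
\item[(R1)] $a^{q_\rho}=z$ and $j''U_\rho\subseteq d^{q_\rho}\subseteq j''U_\rho\cup W_\rho^*$;
\item[(R2)] every maximal antichain of $\PP_{U_\rho}$ has a member $r$ with $q_\rho\le j(r)$;
\item[(R3)] $z\notin q_\rho(j(\beta))$ for every set coordinate $\beta\in U_\rho$.
\end{enumerate}
\end{definition}

So $q_\rho$ is a master condition for $\PP_{U_\rho}$. We obtain master conditions for other parts of $\PP$ by copying those parts into $U_\rho$.

Let $W\supseteq W_\rho$ be small and closed. A \emph{$\rho$-embedding} on $W$ is an injection $e:W\to U_\rho$ in $V$ such that
\begin{itemize}
\item $e$ is the identity on $W_\rho$;
\item $e$ sends each set coordinate outside $W_\rho$ to a free coordinate;
\item $e$ sends $\langle2,D,\beta,R,\iota\rangle$ to $\langle2,e''D,e(\beta),e''R,\iota'\rangle$ for some $\iota'$.
\end{itemize}
Here $e$ acts on tables by renaming their coordinates. If $D\subseteq W$ is closed, then $e''D$ is closed and $e$ induces an isomorphism of $\PP_D$ with $\PP_{e''D}$. When $b_\rho\in H$, we let $q_\rho^e\in j(\PP_W)$ be the preimage of $q_\rho|j(e''W)$ under $j(e)$. By (R1), its set of coordinates is $j''W\cup(d^{q_\rho}\cap W_\rho^*)$.

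\begin{definition}
Let $b_\rho\in H$, and let $W\supseteq W_\rho$ be small and closed. Let $m\in j(\PP_W)$ satisfy $a^m=z$ and $j''W\subseteq d^m\subseteq W^*$. A set coordinate $\beta\in W$ is \emph{active} in $m$ if $z\in m(j(\beta))$. We call $m$ a \emph{$\rho$-position on $W$} if the following hold.
\begin{enumerate}
\item[(P1)] For some $\rho$-embedding $e$ on $W$, removing $z$ from $m(j(\beta))$ for all active $\beta$ gives a table $\le q_\rho^e$.
\item[(P2)] Each active $\beta$ is a label with root $\rho$ such that $b_\beta\in H$ and $m\le m_\beta$.
\end{enumerate}
\end{definition}

For $e$ as in (P1) and any table $r$ in $M$,
\begin{equation}\label{local}
\text{if $q_\rho^e\le r$ and $z\not\subseteq a^r$, then $m\le r$.}
\end{equation}
The image under $e$ of a maximal antichain of $\PP_W$ is maximal in $\PP_{U_\rho}$, by Lemma \ref{basic}. So (R2) and \eqref{local} show that
\begin{equation}\label{generic}
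\text{every maximal antichain of $\PP_W$ has a member $r$ with $m\le j(r)$.}
\end{equation}

\begin{definition}
Let $D$ be small and closed, let $\beta\in D$ be a set coordinate, and let $R$ be a set of $v$-tables for some view $v$ of $D$. We say that $R$ is \emph{valid for $(D,\beta)$} if either
\begin{itemize}
\item $\beta$ is free, or
\item $\beta$ is a label with root $\rho$, and $b_\rho$ forces that every $\rho$-position on $D$ in which $\beta$ is active belongs to $j(R)$.
\end{itemize}
A closed set $U$ is \emph{rich} if it contains all free coordinates and all tuples $\langle2,D,\beta,R,\iota\rangle$ such that $D\subseteq U$, $R$ is valid for $(D,\beta)$, and $\iota<\nu^+$.
\end{definition}

We now build the scheme in $\gamma^+$ stages. Begin with the free coordinates, and take unions at limit stages. At a successor stage add the following tuples, formed over the scheme built so far:
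\begin{itemize}
\item all $\langle2,D,\beta,R,\iota\rangle$ such that $R$ is valid for $(D,\beta)$ and $\iota<\nu^+$;
\item all labels $\langle1,\rho,W,b,\dot m\rangle$ such that $U_\rho$ is rich.
\end{itemize}
For $\dot q_\rho$ and $\dot m$ we use only names that all of $\BB$ forces to lie in $j(\PP_{U_\rho})$ and $j(\PP_W)$ respectively, and that have least rank in their equivalence class. So each stage adds only a set of coordinates.

From now on $I$ is the resulting scheme, $\PP$ is its poset, and we consider only roots $\rho$ for which $U_\rho$ is rich. Any $\gamma$ many coordinates are present at some stage, so $I$ is closed under both rules.

Every small closed $W$ lies in a rich $U\subseteq I$ of size at most $\gamma$. To see this, add the free coordinates to $W$ and apply the first rule $\nu^+$ times. The size stays at most $\gamma$ because $\gamma^\nu=2^\nu=\gamma$.

\begin{lemma}\label{embed}
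Let $e$ be a $\rho$-embedding on $W$, and let $W'\supseteq W$ be small and closed. Then $e$ extends to a $\rho$-embedding on $W'$.
\end{lemma}

\begin{proof}
We treat the coordinates of $W'-W$ one at a time, in order of their stages, so that the domain of $e$ remains closed. A set coordinate is sent to an unused free coordinate. For a club coordinate $\langle2,D,\beta,R,\iota\rangle$ it is enough to show that $e''R$ is valid for $(e''D,e(\beta))$. Richness then gives $\nu^+$ possible values, and one of them is unused.

Clearly $e''R$ is a set of $v$-tables for a view $v$ of $e''D$. If $e(\beta)$ is free, we are done. Otherwise $e(\beta)=\beta\in W_\rho$ is a label, say with root $\tau$. Note that $W_\tau\subseteq D_\beta\subseteq D\cap W_\rho$.

Suppose that $b_\tau\in H$, and let $m$ be a $\tau$-position on $e''D$ in which $\beta$ is active. Let $g$ witness (P1) for $m$, and let $\bar m\in j(\PP_D)$ be the preimage of $m$ under $j(e)$. Then $g\circ(e\res D)$ is a $\tau$-embedding which witnesses (P1) for $\bar m$.

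If $\beta'$ is active in $\bar m$, then $e(\beta')$ is active in $m$ and so is a label. Hence $e(\beta')=\beta'\in W_\rho$. Since $j(e)$ is the identity on $j(D_{\beta'})$, the relation $m\le m_{\beta'}$ implies $\bar m\le m_{\beta'}$. Thus (P2) passes from $m$ to $\bar m$.

So $\bar m$ is a $\tau$-position on $D$ in which $\beta$ is active. The validity of $R$ gives $\bar m\in j(R)$, that is, $m\in j(e''R)$.
\end{proof}

The next lemma shows that the clubs we add never obstruct a position.

\begin{lemma}\label{extend}
Let $m$ be a $\rho$-position on $W$, and let $W'\supseteq W$ be small and closed. Then there is a $\rho$-position $m'$ on $W'$ with $m'|j(W)=m$.
\end{lemma}

\begin{proof}
By Lemma \ref{embed}, extend a witness to (P1) for $m$ to a $\rho$-embedding $e$ on $W'$. Let $m'$ be $m$ together with the entries
$$m'(j(i))=q_\rho^e(j(i))\qquad(i\in W'-W).$$
By (R1), these are all the entries of $q_\rho^e$ outside $j(W)$, so $m'$ satisfies (P1). By (R3), no new coordinate is active, so $m'$ satisfies (P2).

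It remains to show that $m'$ is a condition. Its set of coordinates is closed under $j(\sigma)$, and $(*)$ holds at the coordinates in $d^m$. We prove $(*)$ at $j(\alpha)$, for club coordinates $\alpha\in W'-W$, by induction on the stage of $\alpha$. Let $\beta=\sigma(\alpha)$, and let $x\in m'(j(\beta))$ be closed under $m'(j(\alpha))$.

Suppose first that $x\ne z$. Then $x\subsetneq z$ and $x\in q_\rho^e(j(\beta))$. Since $q_\rho^e$ is a condition, there is $r\in j(R_\alpha)$ with $a^r=x$ and $q_\rho^e\le r$. As in \eqref{local}, (P1) gives $m'\le r$.

Suppose now that $x=z$. Then $\beta$ is active, so it is a label with root $\rho$, and $W_\rho\subseteq D_\beta\subseteq D_\alpha$. Let $r=m'|j(D_\alpha)$. By the induction hypothesis $r$ is a condition. It satisfies (P1), with witness $e\res D_\alpha$. It satisfies (P2) because $D_{\beta'}\subseteq D_\alpha$ for each $\beta'\in D_\alpha$. So $r$ is a $\rho$-position on $D_\alpha$ in which $\beta$ is active. The validity of $R_\alpha$ gives $r\in j(R_\alpha)$, and $r$ is the required witness.
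\end{proof}

\section{On stationary sets in the extension}

The first two lemmas of this section pass from stationary sets to positions and back.

\begin{lemma}\label{positive}
Let $W$ be small and closed, let $\beta\in W$ be a set coordinate, let $p\in\PP_W$, and let $\dot X$ be a $\PP_W$-name. Suppose that $p$ forces in $\PP$ that $\dot X$ is a stationary subset of $\dot S_\beta$. Then $\beta$ is a label, say with root $\rho$, and some $b\le b_\rho$ forces the following:
\begin{quote}
there are a $\rho$-position $m$ on $W$ in which $\beta$ is active, and $q\in j(\PP_W)$, such that $q\le m$, $q\le j(p)$ and $q\Vdash z\in j(\dot X)$.
\end{quote}
\end{lemma}

\begin{proof}
Fix a view $v$ of $W$. Let $R$ be the set of $v$-tables $r$ such that no $q\in\PP_W$ with $q\le p,r$ forces $a^r\in\dot X$. Every position on $W$ is a $j(v)$-table. So if the conclusion fails, then $R$ is valid for $(W,\beta)$, and $\alpha=\langle2,W,\beta,R,0\rangle$ is a coordinate.

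Let $G\subseteq\PP$ be generic with $p\in G$. Since $\dot X^G$ is stationary, some $x\in\dot X^G$ is closed under $f_\alpha$. Choose $q\le p$ in $G$ such that $\alpha\in d^q$, $x\subseteq a^q$ and $q|W\Vdash x\in\dot X$. Then $x\in q(\beta)$. By $(*)$ there is $r\in R$ with $a^r=x$ and $q|W\le r$. This contradicts the definition of $R$.
\end{proof}

\begin{lemma}\label{stationary}
Let $\beta=\langle1,\rho,W,b,\dot m\rangle$ be a label, let $p\in\PP_W$, and let $\dot X$ be a $\PP_W$-name for a subset of $\Pkl$. Suppose that $b$ forces the following:
\begin{quote}
$\dot m$ is a $\rho$-position on $W$, and there is $q\in j(\PP_W)$ such that $q[W]=\dot m$, $q\le j(p)$ and $q\Vdash z\in j(\dot X)$.
\end{quote}
Then some $p'\le p$ in $\PP$ forces that $\dot X\cap\dot S_\beta$ is stationary.
\end{lemma}

\begin{proof}
Suppose not. The set $W^+=W\cup\{\beta\}$ is closed, and $\beta\notin W$. There are a small closed $W'\supseteq W^+$ and a $\PP_{W'}$-name $\dot F$ for a function from $[\lambda]^{<\omega}$ to $\Pkl$ such that
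\begin{equation}\label{killed}
p\Vdash\text{no member of $\dot X\cap\dot S_\beta$ is closed under $\dot F$.}
\end{equation}
Here $x$ is closed under $F$ if $F(s)\subseteq x$ for all finite $s\subseteq x$.

Work in $V[H]$ with $b\in H$. Let $m=\dot m^H$, and let $q$ be as in the hypothesis. Extend $m$ to a $\rho$-position on $W^+$ by Lemma \ref{extend}, and then add $z$ to its entry at $j(\beta)$. Call the result $m^+$. It is a condition, since all its club coordinates lie in $d^m$. It is a $\rho$-position, since $b_\beta=b\in H$ and $m^+\le m=m_\beta$. By Lemma \ref{extend} again, there is a $\rho$-position $m'$ on $W'$ with $m'|j(W^+)=m^+$.

For each finite $s\subseteq\lambda$, \eqref{generic} gives $r\in\PP_{W'}$ and $a\in\Pkl$ such that $r\Vdash\dot F(s)=a$ and $m'\le j(r)$. Then $m'$ forces $j(\dot F)(j(s))=j(a)\subseteq z$. So $m'$ forces that $z$ is closed under $j(\dot F)$. It also forces $z\in j(\dot S_\beta)$.

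Since $m'|j(W)=m=q[W]$, the conditions $m'$ and $q$ agree. A common extension in $j(\PP_{W'})$ lies below $j(p)$ and forces that $z$ is a member of $j(\dot X)\cap j(\dot S_\beta)$ closed under $j(\dot F)$. By elementarity this contradicts \eqref{killed}.
\end{proof}

We turn to precipitousness. In an extension by $\PP$, let $h$ be an ordinal-valued function whose domain is a stationary subset of $\Pkl$. Call $h$ \emph{bad} if $\dom h$ forces, in the poset of stationary sets, that $[h]$ lies in the ill-founded part of the generic ultrapower. The forcing theorem gives the following.
\begin{enumerate}
\item[(B1)] For stationary $S$, the ideal $\NS|S$ is precipitous if and only if no bad function has its domain contained in $S$.
\item[(B2)] If $h$ is bad and $X\subseteq\dom h$ is stationary, then there is a bad $h'$ such that $\dom h'\subseteq X$ and $h'(x)<h(x)$ for all $x\in\dom h'$.
\end{enumerate}

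\begin{lemma}\label{nobad}
For every set coordinate $\beta$, $\PP$ forces that no bad function has its domain contained in $\dot S_\beta$.
\end{lemma}

\begin{proof}
Call an ordinal $\zeta$ \emph{attained} if there are a root $\rho$, a small closed $W\supseteq W_\rho$, a condition $p\in\PP_W$, a $\PP_W$-name $\dot h$, and $b\le b_\rho$ such that
\begin{enumerate}
\item[(a)] $p$ forces in $\PP$ that $\dot h$ is bad;
\item[(b)] $b$ forces that some $q\in j(\PP_W)$ lies below $j(p)$ and below a $\rho$-position on $W$, and forces $j(\dot h)(z)=\zeta$.
\end{enumerate}
If the lemma fails, then some ordinal is attained: apply Lemma \ref{positive} to the domain of a bad function, and strengthen $q$ and $b$ so as to decide the value at $z$.

Let $\zeta$ be the least attained ordinal, with witnesses $\rho,W,p,\dot h,b$. Let $\dot q$ be a name for $q$, and let $\dot m$ be a name for $q[W]$. By Lemma \ref{slice}, $q[W]$ is a condition. It extends the position in (b) and has the same active coordinates. So $b$ forces that $\dot m$ is a $\rho$-position on $W$. Since $q\le j(p)$, it also forces $\dot m\le j(p)$.

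Fix a view $v$ of $W$. For $x\in\Pkl$, call $u\in\PP_W$ \emph{$x$-minimal} if $x\subseteq a^u$ and there is an ordinal $\eta$ such that
\begin{itemize}
\item $u$ forces that $\dot h(x)$ is defined and equal to $\eta$;
\item no condition of $\PP_W$ below the table $u\res(v(x),x)$ forces $\dot h(x)<\eta$.
\end{itemize}
Let $\dot X$ be a $\PP_W$-name for the set of $x$ such that the generic filter contains an $x$-minimal condition. Then $\dot X$ is forced to be a subset of $\dom\dot h$.

The condition $b$ forces that $\dot q$ is $z$-minimal in $M$. For if an extension of $\dot m$ forced a value below $\zeta$, that value would be attained. Hence $b$ forces that $\dot q\Vdash z\in j(\dot X)$.

Consider the label $\beta'=\langle1,\rho,W,b,\dot m\rangle$. By Lemma \ref{stationary}, some $p'\le p$ forces that $\dot X\cap\dot S_{\beta'}$ is stationary. By (B2) there is a name $\dot h'$ such that
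$$p'\Vdash\text{$\dot h'$ is bad, $\dom\dot h'\subseteq\dot X\cap\dot S_{\beta'}$, and $\dot h'<\dot h$ on $\dom\dot h'$.}$$
Take a small closed $W'\supseteq W\cup\{\beta'\}$ such that $p'\in\PP_{W'}$ and $\dot h'$ is a $\PP_{W'}$-name.

Apply Lemma \ref{positive} to $\dom\dot h'$ and $\beta'$. In some $V[H]$ we obtain a $\rho$-position $m'$ on $W'$ in which $\beta'$ is active, and a condition $q'\le m',j(p')$ in $j(\PP_{W'})$ which forces $z\in\dom j(\dot h')$. Strengthening $q'$, we may assume that it forces $j(\dot h')(z)=\zeta'$ for some $\zeta'$, and that $q'\le u$ for some $z$-minimal $u\in j(\PP_W)$. Then $\zeta'$ is attained. Moreover $\zeta'<\eta$, where $\eta$ is the value that $u$ forces for $j(\dot h)(z)$.

Since $\beta'$ is active in $m'$, (P2) gives $b\in H$ and $m'\le\dot m^H$. Let $q=\dot q^H$. Then $q'[W]\le q[W]$, so $q$ and $q'[W]$ agree. By Lemmas \ref{amalg} and \ref{slice} they have a common extension in $j(\PP_W)$. This extension forces $j(\dot h)(z)=\zeta$, and it lies below $q'[W]\le u[W]$. As $u$ is $z$-minimal, $\eta\le\zeta$. Therefore $\zeta'<\zeta$, which contradicts the choice of $\zeta$.
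\end{proof}

It remains to show that enough of the sets $S_\beta$ are stationary, and for this we must construct roots. This is the only place where the hypothesis of Theorem \ref{main}(ii) is used.

\begin{lemma}\label{dense}
Suppose that $p\in\PP$ forces that $\dot T\subseteq\Pkl$ is stationary. Assume one of the following:
\begin{enumerate}
\item[(a)] $\dot T$ is the canonical name for $\Pkl$;
\item[(b)] $\nu=\lambda$;
\item[(c)] $\nu>\lambda$ and $\kappa=\aleph_1$.
\end{enumerate}
Then there are $p'\le p$ and a label $\beta$ such that $p'$ forces that $\dot T\cap\dot S_\beta$ is stationary.
\end{lemma}

\begin{proof}
Suppose not. For free $\beta$ the set $S_\beta$ is non-stationary, by Lemma \ref{positive}. So $p$ forces that $\dot T\cap\dot S_\beta$ is non-stationary for every set coordinate $\beta$.

Take a small closed $W$ such that $p\in\PP_W$ and $\dot T$ is a $\PP_W$-name. Take a rich $U\supseteq W$ of size at most $\gamma$. Since $\gamma^\kappa=\gamma$, we can list $U$, $\PP_U$ and the maximal antichains of $\PP_U$ as $\langle i_\xi\mid\xi<\gamma\rangle$, $\langle p_\xi\mid\xi<\gamma\rangle$ and $\langle A_\xi\mid\xi<\gamma\rangle$.

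Let $B$ be the set of $y\in\mathcal P_\kappa\gamma$ with $y\cap\kappa\in\kappa$ for which there is $u\le p$ in $\PP_U$ such that
\begin{enumerate}
\item[(i)] $y\cap\lambda\subseteq a^u$ and $\{i_\xi\mid\xi\in y\}\subseteq d^u$, with equality in both in case (a);
\item[(ii)] $u|W\Vdash y\cap\lambda\in\dot T$;
\item[(iii)] $y\cap\lambda\notin u(i_\xi)$ whenever $\xi\in y$ and $i_\xi$ is a set coordinate;
\item[(iv)] for each $\xi\in y$ there is $\eta\in y$ with $u\le p_\eta\in A_\xi$.
\end{enumerate}

\begin{claim}
$B$ is stationary.
\end{claim}

\begin{proof}[Proof of Claim]
Let $C\subseteq\mathcal P_\kappa\gamma$ be a club whose members $y$ satisfy $y\cap\kappa\in\kappa$.

In case (a), choose an increasing sequence $\langle y_n\mid n<\omega\rangle$ in $C$ and a descending sequence $\langle u_n\mid n<\omega\rangle$ in $\PP_U$ below $p$, as follows. Given $y_n$, use $\kappa$-closure to find $u_n$ that extends a member of $A_\xi$ for each $\xi\in y_n$, with $a^{u_n}\supsetneq y_n\cap\lambda$ and $d^{u_n}\supseteq\{i_\xi\mid\xi\in y_n\}$. Then let $y_{n+1}$ include $a^{u_n}$ and contain indices for those members and for the coordinates in $d^{u_n}$. The union $u$ of the $u_n$ witnesses that $y=\bigcup_n y_n$ is in $B\cap C$. Clause (iii) holds because each member of $u(i_\xi)$ is a subset of some $a^{u_n}\subsetneq y\cap\lambda$.

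In cases (b) and (c), let $G\subseteq\PP$ be generic with $p\in G$, and let $T=\dot T^G$. In $V[G]$ the set $C$ is still a club. By normality, club many $y$ have the following two properties for every $\xi\in y$: the member of $G\cap A_\xi$ has an index in $y$, and $y\cap\lambda\notin T\cap S_{i_\xi}$ if $i_\xi$ is a set coordinate. Since $T$ is stationary, there is such a $y\in C$ with $y\cap\lambda\in T$. Any sufficiently strong $u\in G\cap\PP_U$ satisfies (i)--(iv). Both $y$ and $u$ are in $V$, so $y\in B\cap C$.
\end{proof}

Work in $V[H]$ with $B\in H$. Then $H$ is suitable and $j''\gamma\in j(B)$. So there is $u\le j(p)$ in $j(\PP_U)$ such that $z\subseteq a^u$, $j''U\subseteq d^u$ and $u|j(W)\Vdash z\in j(\dot T)$, and such that $u$ satisfies (R2) and (R3) for $U$. We shall find $q\in j(\PP_U)$ such that
\begin{equation}\label{goal}
\text{$q$ satisfies (R1)--(R3) for $W$ and $U$, and $q|j(W)=u[W]$.}
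\end{equation}
In case (a), take $q=u$. In case (b), take $q=u[U]$, which is a condition by Lemma \ref{slice}.

Consider case (c). Here $\gamma$ is countable in $M$. Let $J$ be the set of $x\subseteq z$ such that $x\in u(j(\beta))$ for some set coordinate $\beta\in W$, but $x\not\subseteq j(a)$ for all $a\in(\Pkl)^V$. The set $J$ is countable.

We claim that the ordinal $x\cap j(\kappa)$ is less than $\kappa$ for each $x\in J$. Otherwise $\kappa\subseteq x$. Let $x\in u(j(\beta))$ with $\beta\in W$, and let $\xi<\lambda$. The set $R$ of tables $r$ with $d^r\subseteq W$ and $\xi\in a^r$ is valid for $(W,\beta)$, so $\alpha=\langle2,W,\beta,R,0\rangle\in U$. By (R2), $u(j(\alpha))$ maps $z$ into $\kappa$. So $x$ is closed under $u(j(\alpha))$, and $(*)$ gives $j(\xi)\in x$. Since $\xi$ was arbitrary, $x=z$, contrary to (R3).

By (R2), $K=\{r\in\PP_W\mid u\le j(r)\}$ is a $\PP_W$-generic filter over $V$. We choose a descending sequence $\langle r_n\mid n<\omega\rangle$ in $\PP_U$, with $r_n|W\in K$ for all $n$, that meets the following countably many requirements.
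\begin{itemize}
\item For each $\xi<\gamma$, some $r_n$ extends a member of $A_\xi$.
\item For each $x\in J$ and each club coordinate $\alpha\in U-W$, there are $n$ and $\xi$ with $j(\xi)\in x$ and $r_n(\alpha)(\xi)\in\kappa- x$.
\end{itemize}
A requirement of the first kind can be met by Lemma \ref{basic} and the genericity of $K$.

For one of the second kind, we may assume that $\alpha\in d^{r_n}$. As $x\not\subseteq j(a^{r_n})$, there is $\xi\notin a^{r_n}$ with $j(\xi)\in x$. Take $r\le r_n|W$ in $K$ with $\xi\in a^r$. Apply Lemma \ref{amalg} to $r_n$ and $r$, with $d=d^{r_n}\cup d^r$ and $a=a^r$. Since $x\cap j(\kappa)<\kappa$, we can choose the new value of the entry at $\alpha$ at the point $\xi$ outside $x$. This gives $r_{n+1}$, and $r_{n+1}|W=r\in K$.

Let $q$ be $u[W]$ together with the entries $q(j(i))=\bigcup_n j(r_n)(j(i))$ for $i\in U-W$. Then $q\le j(r_n)$ for all $n$, and $q$ satisfies \eqref{goal}. To see that $q$ is a condition, we need only check $(*)$ at $j(\alpha)$ for club coordinates $\alpha\in U-W$. Let $x\in q(j(\sigma(\alpha)))$. If $x\subseteq j(a)$ for some $a\in(\Pkl)^V$, take $n$ with $a\subseteq a^{r_n}$ and $\alpha\in d^{r_n}$, and use $(*)$ for $j(r_n)$. Otherwise $\sigma(\alpha)\in W$ and $x\in J$, so $x$ is not closed under $q(j(\alpha))$. This finishes case (c).

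Return to $V$, and take names $\dot u$ and $\dot q$ which $B$ forces to be as above. Then $\rho=\langle W,U,B,\dot q\rangle$ is a root. Let $\dot m$ be a name for $u[W]$. By \eqref{goal}, $B$ forces that $\dot m$ is a $\rho$-position on $W$: the identity witnesses (P1), and no coordinate is active. Lemma \ref{stationary} now applies to $p$, $\dot T$ and the label $\beta=\langle1,\rho,W,B,\dot m\rangle$, with $u|j(W)$ as the required condition. So some $p'\le p$ forces that $\dot T\cap\dot S_\beta$ is stationary, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{basic}, $\PP$ is $\kappa$-closed and $\kappa^+$-c.c. There are at least $\nu^+$ club coordinates $\alpha$, and the functions $f_\alpha\res\kappa$ are distinct, so $\PP$ forces $2^\kappa>\nu$. Let $G\subseteq\PP$ be generic, and work in $V[G]$.

By Lemma \ref{dense}(a) and genericity, some $S_\beta$ is stationary. By Lemma \ref{nobad} and (B1), $\NS|S_\beta$ is precipitous. This proves (i).

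Now let $\kappa=\aleph_1$ or $\lambda^{<\kappa}=\lambda$, and suppose that $\NS$ is not precipitous. By (B1) there is a bad function $h$. By Lemma \ref{dense} and genericity, $\dom h\cap S_\beta$ is stationary for some $\beta$. The restriction of $h$ to this set is bad, contrary to Lemma \ref{nobad}. This proves (ii).
\end{proof}

\end{document}
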